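\documentclass[amsmath,amssymb,floatfix,10pt,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{hyperref}

\begin{document}
\title{Exact observational constraints in $f(Q)$ gravity for an arbitrary Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent \textbf{Abstract:} This study derives observational constraints on $f(Q)$ cosmology that need neither a choice of Lagrangian nor a parameterization of $H(z)$. We show that the standard sub-horizon growth equation has a first integral for every $f(Q)$. Its decaying mode is $Hf_Q$, and its growing mode is a single quadrature. Expansion data leave one constant in the Lagrangian free; given the matter density and the primordial amplitude, one growth-rate measurement fixes it uniquely, with sharp bounds. Growth and lensing data at a single redshift give $f_Q$ algebraically, and their redshift dependence gives a null test of the whole class of theories. With the Planck background held fixed, published measurements yield $1/f_Q=0.95\pm0.03$ at $z=0.295$. We also prove a non-perturbative obstruction to easing the cosmological tensions. Without a positive $\sqrt Q$ term at large $Q$, a model that keeps the $\Lambda$CDM early universe and distance to last scattering, and lengthens no distance, has $G_{\rm eff}/G\ge H_0/H_0^{\Lambda{\rm CDM}}$ today. Under two mild further conditions it also grows at least as much structure as $\Lambda$CDM, however often it crosses the phantom divide.
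\end{abstract}
\maketitle

\section{Introduction}

General relativity (GR) accounts for the accelerated expansion of the universe \cite{Riess98,Perl99} only with a cosmological constant or another form of dark energy. The resulting $\Lambda$CDM model fits the cosmic microwave background (CMB) well \cite{Planck}, but it predicts a lower Hubble constant than the distance ladder measures \cite{Riess22}. This has encouraged the study of modified gravity. In $f(Q)$ gravity the Lagrangian is a free function of the non-metricity scalar $Q$ \cite{BJ18,BJ20,Review}, and the observational problem is to determine that function.

Most analyses select a model first. Lazkoz et al.\ \cite{Lazkoz} tested polynomial forms against expansion data, and Refs.~\cite{Kumar,Tuccio} are recent examples for other forms. Sharma, Parekh and Yadav \cite{SPY} combined $f=cQ^\gamma$ with
\begin{equation}
H=\frac{H_0}{\sqrt2}\left[1+(1+z)^{2n}\right]^{1/2}. \label{ansatz}
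\end{equation}
Using Markov chains and neural networks, they found $H_0\simeq67$ km\,s$^{-1}$\,Mpc$^{-1}$, $n\simeq1.298$ and a transition redshift $z_t=0.60$. Their likelihood contains neither $c$ nor $\gamma$, so it constrains the expansion history and leaves the Lagrangian open. In fact no expansion data can fix $f(Q)$, because a term proportional to $\sqrt Q$ drops out of the Friedmann equations \cite{BJ20}. Barros et al.\ \cite{Barros}, Li et al.\ \cite{Li}, and Kolhatkar and Sahoo \cite{KS} constrained that term with growth data on chosen backgrounds. Albuquerque and Frusciante \cite{AF} reconstructed Lagrangians from prescribed expansion histories. Boiza et al.\ \cite{Boiza} found a trade-off between the $H_0$ and $S_8$ tensions in three models, and Abebe \cite{Abebe} reviewed the same pattern across several families.

In such work the growth equation is usually integrated numerically for each model. Exact solutions are known in special cases. Basilakos et al.\ \cite{Basilakos} solved the pure power law in $f(T)$ gravity, which has the same background and growth equations \cite{ZH}. Khyllep et al.\ \cite{Khyllep} recently solved the family that mimics $\Lambda$CDM, in terms of Heun functions. For general late-time models, Heisenberg, Villarrubia-Rojo and Zosso \cite{HVZ} obtained necessary conditions for easing both tensions, to first order in the deviation from $\Lambda$CDM.

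Here we solve the growth equation for every $f(Q)$ and use the solution to constrain the whole class at once. Our formula extends Heath's integral for $\Lambda$CDM \cite{Heath}. In GR the underlying first integral reduces to a known relation between the growth factor and the growth rate \cite{Hamilton}, which expresses conservation of the curvature perturbation \cite{Bert}. To our knowledge, its extension to arbitrary $f(Q)$ and the consequences drawn below are new.

Section \ref{II} sets out the field equations and the exact solution. Section \ref{III} derives the constraints from expansion, growth, lensing and distance data. Section \ref{IV} treats the energy density, the equation of state and the deceleration parameter, including the model (\ref{ansatz}). Section \ref{V} summarizes the results and their limits.

\section{Field equations and exact growth in $f(Q)$ gravity}\label{II}

In units with $8\pi G=1$ and unit speed of light, the action is
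\begin{equation}
S=\int\left[-\tfrac12 f(Q)+L_m\right]\sqrt{-g}\,d^4x .
\end{equation}
We take the spatially flat FLRW metric in the coincident gauge, so that $Q=6H^2$. Matter is pressureless, with $\rho=\rho_0a^{-3}$ and $a=1/(1+z)$. The Friedmann equations are \cite{BJ20}
\begin{equation}
6H^2f_Q-\frac f2=\rho, \label{F1}
\end{equation}
\begin{equation}
\dot Y=-\frac{\rho}{2},\qquad Y\equiv Hf_Q . \label{F2}
\end{equation}
A dot denotes $d/dt$, a prime denotes $d/da$, and $\Omega_m=\rho/3H^2$. We assume that $f$ is twice continuously differentiable and that $f_Q>0$. We consider only \emph{admissible} histories, meaning that $H(a)$ is positive and continuously differentiable with $H'<0$. Equation (\ref{F1}) already forces $H$ to be strictly monotonic, since it makes $\rho$ a function of $H$.

Integrating Eq.~(\ref{F2}) back from any epoch $a_1$ gives
\begin{equation}
Y(a)=Y_1+U(a),\qquad U(a)=\frac{\rho_0}{2}\int_a^{a_1}\frac{ds}{s^4H(s)} . \label{YU}
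\end{equation}
Conversely, take any admissible $H$ on $(0,a_1]$ and any $Y_1>0$. Define $Y$ by Eq.~(\ref{YU}) and set
\begin{equation}
f(6H^2)=12HY-2\rho . \label{rec}
\end{equation}
Since $HY'=-\rho/2a$, the right side has derivative $12H'Y$, while $Q'=12HH'$. Hence $f_Q=Y/H$, and Eqs.~(\ref{F1}) and (\ref{F2}) hold. The Lagrangians with given $H$ and $\rho_0$ are therefore labelled by $Y_1$, and a change in $Y_1$ adds a multiple of $\sqrt Q$. This is the known background degeneracy \cite{BJ20,AF}. Uniqueness of $f$ will always refer to the range of $Q$ that the history covers.

We say that a history has an \emph{early GR limit} if $\Omega_m\to1$ as $a\to0$. Equation (\ref{YU}) then gives $Y\sim\sqrt{\rho_0/3}\,a^{-3/2}$, so $f_Q\to1$.

For perturbations we use the standard quasi-static equations of the theory, derived in Ref.~\cite{BJ20} (see also Sec.~II\,B of Ref.~\cite{Boiza}). Well inside the horizon the two metric potentials are equal. Their common value $\Psi$ and the linear density contrast $\delta$ obey
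\begin{equation}
\frac{k^2}{a^2}\Psi=-\frac{\mu\rho}{2}\,\delta,\qquad
\ddot\delta+2H\dot\delta=\frac{\mu\rho}{2}\,\delta, \label{growth}
\end{equation}
with $\mu\equiv G_{\rm eff}/G=1/f_Q=H/Y$. Now consider
\begin{equation}
\mathcal C=\frac1a\left(\delta+\frac{2Y}{\rho}\dot\delta\right). \label{C}
\end{equation}
Using $\dot\rho=-3H\rho$ and then Eq.~(\ref{growth}), we find
\begin{align}
\frac{d}{dt}(a\,\mathcal C)
&=\left(1+\frac{2\dot Y}{\rho}\right)\dot\delta+\frac{2Y}{\rho}\left(\ddot\delta+3H\dot\delta\right)\nonumber\\
&=\left(1+\frac{2\dot Y}{\rho}\right)\dot\delta+H\left(\delta+\frac{2Y}{\rho}\dot\delta\right).
\end{align}
The last term equals $\dot a\,\mathcal C$, so
\begin{equation}
a\,\dot{\mathcal C}=\left(1+\frac{2\dot Y}{\rho}\right)\dot\delta . \label{Cdot}
\end{equation}
The bracket vanishes by the Friedmann equation (\ref{F2}). Thus $\mathcal C$ is conserved for every $f(Q)$.

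With $\rho=-2\dot Y$, Eq.~(\ref{C}) becomes $(\delta/Y)'=\mathcal C\,a\,(1/Y)'$. An integration by parts gives
\begin{equation}
\delta=\mathcal C\,[a-Y(a)I(a)]+\mathcal C_1Y(a),\qquad I(a)=\int_0^a\frac{ds}{Y(s)}, \label{gen}
\end{equation}
with a second constant $\mathcal C_1$. This two-dimensional space contains every solution of the growth equation, so it is exactly the solution space. As a direct check, $\ddot Y+2H\dot Y=\frac32H\rho-H\rho=\mu\rho Y/2$.

Because $Y$ is positive and decreasing, $I$ converges and $0<YI<a$. The first mode in Eq.~(\ref{gen}) therefore vanishes as $a\to0$, and the second does not. With an early GR limit $YI/a\to2/5$, so we normalize the first mode by $\mathcal C=5/3$.

\medskip
\noindent\textbf{Result 1.} \emph{For every $f(Q)$, the decaying mode is $Hf_Q$. The solution that vanishes as $a\to0$ is unique up to normalization and equals}
\begin{equation}
D(a)=\frac53\left[a-Hf_Q\int_0^a\frac{ds}{Hf_Q}\right]
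=\frac{5\rho_0}{6}\,Hf_Q\int_0^a\frac{ds}{s^3H^3f_Q^2}. \label{D}
\end{equation}
\emph{It satisfies $0<D<5a/3$ and}
\begin{equation}
\dot D=\frac56\,\rho\,I,\qquad D+\frac{2Y}{\rho}\dot D=\frac53\,a . \label{Ddot}
\end{equation}
\emph{With an early GR limit, $D/a\to1$ as $a\to0$.}
\medskip

For $f_Q=1$, Eq.~(\ref{D}) is Heath's integral \cite{Heath}. For a pure power law, $Y$ is a power of $a$ and $D\propto a$, as found in Ref.~\cite{Basilakos}. For the family $f=\alpha Q+\beta\sqrt Q+2\Lambda$ studied in Ref.~\cite{Khyllep}, one inserts $Y=\alpha H+\beta/(2\sqrt6)$.

\section{Observational constraints}\label{III}

\noindent\textbf{Expansion data}: Cosmic chronometers, baryon acoustic oscillations and supernovae measure $H(z)$ and the comoving distance $\chi(z)=\int_0^zd\tilde z/H$.

\noindent\textbf{Growth data}: We write the linear clustering amplitude at a fixed comoving radius as $\sigma_8(z)=AD(a)$. With an early GR limit, $A=\lim_{a\to0}\sigma_8/a$ is set by the early universe. Redshift-space distortions measure $\hat f=d\sigma_8/d\ln a$, commonly written $f\sigma_8$.

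\noindent\textbf{Lensing data}: Galaxy-galaxy lensing and clustering measure the Weyl evolution $\hat J$ \cite{TBG,GBT}. This is the lensing potential divided by $a^2H^2$, normalized to equal $\Omega_m\sigma_8$ in GR. Equation (\ref{growth}) gives $\hat J=\mu\,\Omega_m\sigma_8$.

\subsection{Expansion and one growth-rate measurement}

A likelihood built from expansion data is exactly flat in $Y_1$, whatever method is used to explore it. Suppose that we also know $V=H\hat f$ at one epoch $a_1$. Equations (\ref{YU}) and (\ref{Ddot}) give
\begin{equation}
V=\frac56\,A\,\rho(a_1)\int_0^{a_1}\frac{da}{Y_1+U(a)} . \label{V}
\end{equation}
The right side is continuous and strictly decreasing in $Y_1$, and it tends to zero as $Y_1\to\infty$. It diverges as $Y_1\to0$, because $U$ vanishes linearly at $a_1$. Hence Eq.~(\ref{V}) has exactly one positive root, which we call $\mathcal Y[H,V]$.

This root decreases with $V$. Raising $H$ anywhere lowers $U$ and raises the integral, so it raises the root. Together with Eq.~(\ref{rec}), this proves the following.

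\medskip
\noindent\textbf{Result 2.} \emph{Fix $\rho_0$ and $A$. Any admissible history on $(0,a_1]$ and any $V>0$ are produced by exactly one Lagrangian. If the data require $H_-\le H\le H_+$ on $(0,a_1]$, with $H_\pm$ admissible, and $0<V_-\le V\le V_+$, then}
\begin{equation}
\mathcal Y[H_-,V_+]\ \le\ (Hf_Q)(a_1)\ \le\ \mathcal Y[H_+,V_-]. \label{band}
\end{equation}
\emph{Each bound is attained by an $f(Q)$ theory compatible with those data.}
\medskip

If the input bands hold jointly at some confidence level, Eq.~(\ref{band}) holds at that level or higher. A search over all Lagrangians is thus reduced to two scalar equations, with no prior on the function $f$.

\subsection{Growth and lensing}

Multiply the second relation in Eq.~(\ref{Ddot}) by $3A\mu\Omega_m$ and use $\mu Y=H$. The two terms on the left become $3\hat J$ and $2\hat f$, so
\begin{equation}
\frac{G_{\rm eff}}{G}=\frac1{f_Q}=\frac{(1+z)\,[\,3\hat J(z)+2\hat f(z)\,]}{5A\,\Omega_m(z)} . \label{est}
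\end{equation}
This involves no derivative or integral of the data. It is linear in $\hat J$ and $\hat f$. For Gaussian errors and given $A\Omega_m(z)$, it is therefore an unbiased and exactly Gaussian estimator of $1/f_Q$.

To compare different redshifts, put $E=H/H_0$ and define
\begin{equation}
\mathcal N(z)=\frac{5A\,\Omega_{m0}(1+z)^2}{E(z)\,[\,3\hat J(z)+2\hat f(z)\,]}
-\frac32\,\Omega_{m0}\int_0^z\frac{(1+\tilde z)^2}{E(\tilde z)}\,d\tilde z . \label{N}
\end{equation}
By Eq.~(\ref{est}) the first term is $Y/H_0$. The subtracted term is $U/H_0$ with $a_1=1$. Hence $\mathcal N(z)=f_Q(Q_0)$ at every redshift, where $Q_0=6H_0^2$.

The converse also holds. Consider any theory with admissible $H$ that obeys Eq.~(\ref{growth}) for some continuous $\mu(a)>0$. Assume that $\hat f>0$ and that $\sigma_8\to0$ as $a\to0$. Define
\begin{equation}
Y_*=\frac{5Aa\rho}{3H(3\hat J+2\hat f)},\qquad
\sigma_*=\frac53Aa-\frac{2Y_*}{\rho}\dot\sigma_8=\frac{3HY_*}{\rho}\hat J ,
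\end{equation}
where the last equality uses $\dot\sigma_8=H\hat f$. Constancy of $\mathcal N$ means that $\dot Y_*=-\rho/2$. The growth equation reads $\ddot\sigma_8+2H\dot\sigma_8=\frac32H^2\hat J$. Differentiating the first expression for $\sigma_*$ then gives
\begin{equation}
\dot\sigma_*=\dot\sigma_8+H\left[\frac53Aa-\frac{2Y_*}{\rho}\dot\sigma_8-\frac{3HY_*}{\rho}\hat J\right]=\dot\sigma_8 .
\end{equation}
Since $0<\sigma_*<5Aa/3$, both amplitudes vanish as $a\to0$, so $\sigma_*=\sigma_8$. It follows that $\mu=\hat J/(\Omega_m\sigma_*)=H/Y_*$. Equation (\ref{rec}) with $Y=Y_*$ now supplies a Lagrangian with the same $H$ and $\mu$.

\medskip
\noindent\textbf{Result 3.} \emph{Every $f(Q)$ theory satisfies Eq.~(\ref{est}) and $\mathcal N(z)=f_Q(Q_0)$. Conversely, if a theory of the class just described has constant $\mathcal N$ for all $z\ge0$, then its expansion, growth and lensing histories are those of an $f(Q)$ theory.}
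\medskip

Table \ref{tab} illustrates these formulas. We use the Dark Energy Survey values of $\hat J$ from Ref.~\cite{TBG}, with CMB priors and symmetrized errors, and the values of $\hat f$ at the same redshifts from Ref.~\cite{GBT}. We fix $E(z)$ to the Planck history with $\Omega_{m0}=0.3153$ \cite{Planck}. The Planck value $\sigma_8=0.8111$ and the $\Lambda$CDM growth factor $0.788$ (Appendix \ref{app}) give $A=1.029$. For example, the first row is
\begin{equation}
\frac{1}{f_Q}=\frac{1.295\,(3\times0.325+2\times0.459)}{5\times1.029\times0.500}=0.95 .
\end{equation}

\begin{table}[h]
\caption{Equations (\ref{est}) and (\ref{N}) evaluated on published measurements. The errors of $\hat J$ and $\hat f$ are treated as independent and propagated linearly.}\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$z$ & $\hat J$ & $\hat f$ & $\Omega_m(z)$ & $1/f_Q$ & $\mathcal N(z)$\\ \hline
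0.295 & $0.325\pm0.015$ & $0.459\pm0.019$ & 0.500 & $0.95\pm0.03$ & $1.06\pm0.04$\\ \hline
0.467 & $0.333\pm0.018$ & $0.467\pm0.020$ & 0.592 & $0.93\pm0.03$ & $1.10\pm0.05$\\ \hline
0.626 & $0.387\pm0.027$ & $0.461\pm0.021$ & 0.664 & $0.99\pm0.04$ & $1.01\pm0.06$\\ \hline
0.771 & $0.354\pm0.035$ & $0.448\pm0.024$ & 0.719 & $0.94\pm0.06$ & $1.10\pm0.10$\\ \hline
\end{tabular}
\end{center}
\end{table}

The four values of $\mathcal N$ agree within their errors. The rows are correlated, and the uncertainties of $A$ and $E(z)$ are omitted. We therefore neither combine the rows nor claim a departure from GR.

\subsection{Distances and the Hubble constant}\label{nogo}

We now compare an $f(Q)$ model with a $\Lambda$CDM model that has the same $\rho_0$ and the same primordial fluctuations. Bars denote $\Lambda$CDM quantities at the same $a$, so $3\bar H^2=\rho+\Lambda$ and $\bar Y=\bar H$. We assume that $H\to\infty$ as $a\to0$ and that
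\begin{equation}
b=\lim_{Q\to\infty}H\,(f_Q-1)
\end{equation}
is finite. Then $f=Q+2\sqrt6\,b\sqrt Q+o(\sqrt Q)$, so $b$ measures the $\sqrt Q$ term at large $Q$. It vanishes for $Q+\alpha Q^m$ with $m<1/2$, for $Q+\alpha\ln(Q/Q_0)$, and for all three models of Ref.~\cite{Boiza}.

Equation (\ref{F1}) gives $3H^2=\rho+o(H)$, and hence $H-\bar H\to0$ as $a\to0$. Let $\eta$ be conformal time, with $d\eta=da/(a^2H)$. The difference
\begin{equation}
\epsilon(a)=\eta-\bar\eta=\int_0^a\left(\frac1H-\frac1{\bar H}\right)\frac{ds}{s^2}
\end{equation}
is then $o(a^2)$. In a dust universe, the two models have the same distance to last scattering when $\epsilon(1)=0$. In that case $\epsilon=\bar\chi(z)-\chi(z)$, so $\epsilon\ge0$ says that no distance is longer than in $\Lambda$CDM.

Put $\Delta=\bar H-Y$. Equation (\ref{F2}) for the two models gives $\Delta'=\rho_0\epsilon'/2a^2$, and $\Delta\to-b$ as $a\to0$. Integrating by parts, we obtain the sum rule
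\begin{equation}
\Delta(a)=\bar H-Hf_Q=-b+\frac{\rho_0}{2}\left[\frac{\epsilon(a)}{a^2}+2\int_0^a\frac{\epsilon(s)}{s^3}\,ds\right]. \label{sum}
\end{equation}
Suppose that $b\le0$ and that $\epsilon\ge0$ on $(0,a_1]$. On that interval $\Delta\ge\rho_0\epsilon/2a^2\ge0$, so $0<Y\le\bar H$. The linear peculiar velocity is proportional to $v=dD/d\eta=a\dot D$. By Eq.~(\ref{Ddot}),
\begin{equation}
v-\bar v=\frac{5\rho_0}{6a^2}\int_0^a\frac{\Delta}{Y\bar H}\,ds\ \ge\ \frac{5\rho_0}{6a^2}\int_0^a\frac{\Delta}{\bar H^2}\,ds\ \ge\ 0 . \label{vel}
\end{equation}

Larger velocities do not yet imply more growth, because faster late expansion leaves less time for it. To compare the growth factors, take $a_1=1$ and assume $H\le\frac32\bar H$, so that $d\eta\ge\frac23d\bar\eta$. Since $D(1)=\int v\,d\eta$,
\begin{align}
D(1)-\bar D(1)&=\int(v-\bar v)\,d\eta+\int\bar v\,d\epsilon\nonumber\\
&\ge\frac23\int(v-\bar v)\,d\bar\eta-\int_0^1\epsilon\,\bar v'\,da . \label{split}
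\end{align}
We dropped the boundary term $\bar v(1)\epsilon(1)\ge0$; the one at $a=0$ vanishes. Define
\begin{equation}
y(a)=\frac{\bar H_0}{\bar H(a)},\qquad W(a)=\frac{\bar H(a)}{a}\int_0^a\frac{ds}{\bar H(s)} .
\end{equation}
In the first term of Eq.~(\ref{split}), insert Eq.~(\ref{vel}), use $\rho_0\,d\bar\eta/2a^2=-d\bar H$, and exchange the order of the non-negative integrals. This gives
\begin{equation}
\int(v-\bar v)\,d\bar\eta\ \ge\ \frac53\int_0^1\frac{\bar H-\bar H_0}{\bar H^2}\,\Delta\,da\ \ge\ \frac{5\rho_0}{6\bar H_0}\int_0^1\frac{\epsilon\,y\,(1-y)}{a^2}\,da .
\end{equation}
For the second term, differentiating $\bar v=5\rho_0\bar I/6a^2$ gives $-\bar v'=5\rho_0\,y\,(2W-1)/(6\bar H_0a^2)$. Therefore
\begin{equation}
D(1)-\bar D(1)\ \ge\ \frac{5\rho_0}{6\bar H_0}\int_0^1\frac{\epsilon\,y}{a^2}\,K\,da,\qquad K=2W-1+\frac23(1-y). \label{K}
\end{equation}
The function $K$ depends only on the $\Lambda$CDM model. Appendix \ref{app} proves that $K>0$ whenever $\bar\Omega_{m0}\le0.35$. Finally, Eq.~(\ref{growth}) gives $\Psi/\bar\Psi=\mu D/\bar D$ at fixed comoving wavenumber.

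\medskip
\noindent\textbf{Result 4.} \emph{Let $b\le0$, and let $\epsilon\ge0$ on $(0,a_1]$. Throughout that interval,}
\begin{equation}
\frac{G_{\rm eff}}{G}\ge\frac{H}{\bar H},\qquad v\ge\bar v .
\end{equation}
\emph{If also $a_1=1$, $H\le\frac32\bar H$ at all times and $\bar\Omega_{m0}\le0.35$, then today}
\begin{equation}
D\ge\bar D,\qquad \frac{\Psi}{\bar\Psi}\ge\frac{H_0}{\bar H_0},
\end{equation}
\emph{and both inequalities are strict unless $H\equiv\bar H$.}
\medskip

No expansion in small deviations was used. Under these hypotheses, raising $H_0$ from $67.4$ to $73.0$ km\,s$^{-1}$\,Mpc$^{-1}$ increases both $G_{\rm eff}$ and the present lensing potential by at least $8.3\%$. The comparison is at a fixed scale in Mpc. It does not directly bound $S_8$, whose definition contains $H_0$.

The condition on $b$ cannot be dropped. At fixed $H$, Eqs.~(\ref{YU}) and (\ref{D}) give
\begin{equation}
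D(1)=\frac53\int_0^1\frac{U}{Y(1)+U}\,da ,
\end{equation}
which decreases continuously to zero as $b$, and with it $Y(1)$, increases. Each history $H\not\equiv\bar H$ covered by the second part of Result 4 therefore has a unique threshold $b_*>0$. Growth is suppressed relative to $\Lambda$CDM exactly when $b>b_*$.

\section{Physical parameters}\label{IV}

\subsection{The energy density and the Lagrangian}

For $f=cQ^\gamma$, Eq.~(\ref{F1}) gives $\rho=c(\gamma-\frac12)Q^\gamma$. With pressureless matter, $H$ is then a power of $a$ and the deceleration parameter is constant. The transition in Ref.~\cite{SPY} thus relies on the pressure of the fluid.

If the history (\ref{ansatz}) is to come from gravity and dust alone, the density must be $\rho=\rho_0(2Q/Q_0-1)^{3/2n}$. Equation (\ref{YU}) integrates to
\begin{equation}
\frac{Y}{H_0}=f_Q(Q_0)+\frac{\Omega_{m0}}{\sqrt2}\left[x^3\,{}_2F_1\!\left(\frac12,\frac{3}{2n};1+\frac{3}{2n};-x^{2n}\right)\right]_{x=1}^{x=1+z}.
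\end{equation}
Equations (\ref{rec}) and (\ref{D}) then give every compatible Lagrangian and its growth factor. For $n<3$ one has $f_Q\sim3\Omega_{m0}(1+z)^{3-2n}/(3-n)$ at high redshift. At $n=1.298$ this grows as $(1+z)^{0.404}$, so there is no early GR limit. The parameterization must be joined to a standard matter era before the CMB value of $A$ can be used.

\subsection{The equation of state (EOS) parameter}

Define the effective dark energy density $\rho_{\rm DE}=3H^2-\rho$, with $\omega=-1-a\rho_{\rm DE}'/3\rho_{\rm DE}$. Since $3(H^2-\bar H^2)=\rho_{\rm DE}-\Lambda$, the sign of $\epsilon'$ is that of $\Lambda-\rho_{\rm DE}$.

Suppose that $\epsilon(1)=0$, and that $\rho_{\rm DE}\le\Lambda$ before some epoch and $\rho_{\rm DE}\ge\Lambda$ after it. Then $\epsilon$ rises from zero and falls back to zero, so the distance hypothesis of Result 4 holds. This covers all phantom histories and those in which $\rho_{\rm DE}$ increases through zero. It also allows $\omega$ to cross $-1$ any number of times.

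To first order about $\Lambda$CDM, easing both tensions requires either a phantom crossing or an epoch with $G_{\rm eff}<G$ \cite{HVZ}. Result 4 shows that, under its hypotheses, neither is enough to lower the growth factor in $f(Q)$ gravity. A model with $b\le0$ that meets the other conditions and lowers $D(1)$ must have $\chi(z)>\bar\chi(z)$ at some redshift.

\subsection{Deceleration parameter}

Let $\nu=-d\ln Y/d\ln a=\rho/(2HY)$. Equation (\ref{Ddot}) expresses $\nu$ through growth alone. Taking the logarithmic derivative of $H=\rho/(2Y\nu)$ then gives $q=-1-d\ln H/d\ln a$:
\begin{equation}
\nu=\frac{3\hat f}{5Aa-3\sigma_8},\qquad q=2-\nu+\frac{d\ln\nu}{d\ln a}. \label{q}
\end{equation}
For $\Lambda$CDM, $\nu=\frac32\Omega_m$, and we recover $q=\frac32\Omega_m-1$.

With an early GR limit, the curve $\sigma_8(z)$ fixes $A$, $\nu$ and $q$. Given $\rho_0$, the condition $\Omega_m\to1$ then fixes $H$, and $Y=\rho/(2H\nu)$ fixes $f$. Hence the growth history and $\rho_0$ determine both the expansion history and the Lagrangian.

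In particular, the transition redshift can be found from growth alone, and in any $f(Q)$ theory it must agree with the value from expansion data. For Eq.~(\ref{ansatz}) the latter is $z_t=(n-1)^{-1/2n}-1$, which equals $0.594$ at $n=1.298$.

\section{Concluding remarks}\label{V}

Reference \cite{SPY} constrained two parameters of an assumed expansion history. We have obtained constraints on the Lagrangian itself, with no assumed form for $f(Q)$ or $H(z)$. The findings are as follows.

\begin{itemize}
\item[i)] The growth equation is solved by Eq.~(\ref{D}) for every $f(Q)$. The $\Lambda$CDM, power-law and $\Lambda$CDM-mimicking solutions are special cases.

\item[ii)] Given $\rho_0$ and $A$, the expansion history and one growth rate determine the Lagrangian. Equation (\ref{band}) gives the sharp range of $Hf_Q$ allowed by uncertain data.

\item[iii)] The combination $3\hat J+2\hat f$ measures $1/f_Q$ at each redshift. Among theories obeying Eq.~(\ref{growth}), constancy of $\mathcal N(z)$ is necessary and sufficient for an $f(Q)$ description.

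\item[iv)] Under the hypotheses of Result 4, shortening distances to raise $H_0$ strengthens gravity, velocities, growth and lensing. For such a history, growth can be suppressed only by a positive $\sqrt Q$ term.
\end{itemize}

These results are exact consequences of Eqs.~(\ref{F1}), (\ref{F2}) and (\ref{growth}), and they apply equally to $f(T)$ gravity in the same limit \cite{ZH}. Smooth radiation of density $\rho_r$ changes the bracket in Eq.~(\ref{Cdot}) to $-4\rho_r/3\rho$. Taking $\delta\simeq a$, we estimate a fractional drift of $\mathcal C$ of about $2\times10^{-4}z$ between redshift $z$ and today.

We have not treated non-coincident connections. Nor do we address the strong-coupling and ghost problems of the full theory \cite{Gomes}, which affect any use of the quasi-static equations. Table \ref{tab} is a direct evaluation on published summary values, not a new fit. A full analysis of $\mathcal N(z)$ should include the covariances and background uncertainties, and could use the recent Weyl-potential measurements at higher redshift \cite{GHA}.

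\appendix
\section{Positivity of $K$}\label{app}

Let $L=1-\bar\Omega_m(a)=(1-\bar\Omega_{m0})y^2$. Substituting $s=au$ in the definition of $W$ gives
\begin{equation}
W=\int_0^1\frac{u^{3/2}\,du}{\sqrt{1-L(1-u^3)}} .
\end{equation}
The moments $m_k=\int_0^1u^{3/2}(1-u^3)^kdu$ satisfy $m_0=2/5$ and $m_k=6k\,m_{k-1}/(6k+5)$. Expanding the square root, we obtain a series with positive terms,
\begin{equation}
2W=\frac45\,{}_2F_1\!\left(\frac12,1;\frac{11}6;L\right)
\ \ge\ \frac45+\frac{12}{55}L+\frac{108}{935}L^2+\frac{324}{4301}L^3 . \label{series}
\end{equation}
If $\bar\Omega_{m0}\le0.35$, then $L\ge0.65\,y^2$. Rounding the coefficients down and using $y^m\ge1-m(1-y)$, we find
\begin{align}
2W-1&\ge-0.2+0.141\,y^2+0.048\,y^4+0.020\,y^6\nonumber\\
&\ge0.009-0.594\,(1-y).
\end{align}
Since $0<y\le1$ and $2/3>0.594$, it follows that $K\ge0.009>0$.

At $L=0.6847$ the full series in Eq.~(\ref{series}) gives $W=0.527$. Hence $\bar D(1)=\frac53(1-W)=0.788$, the value used for Table \ref{tab}.

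\end{document}
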